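\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sho}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\diag}{{\rm diag}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}

\title{Differential Galois groups of Bessel functions of root systems and their structure at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to scalars and finite index, the differential Galois groups of the confluent hypergeometric (Dunkl--Bessel) functions of all irreducible finite Coxeter groups, for all non-integral multiplicities and all spectral parameters. The group is $SL_N$, $Sp_N$ or $SO_N$ according to an explicit rule, with one family of exceptions. For a minuscule spectral parameter and half-integral multiplicities it is a simple group in a minuscule representation. In particular $E_6$ and $E_7$ occur.
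\end{abstract}

\section{Introduction}\label{sec:1}

For hypergeometric equations in one variable the global groups are known. Beukers--Heckman \cite{BH} found the Zariski closures of the monodromy groups in the regular case, and Katz \cite{Katz} found the differential Galois groups in the confluent case. The only exceptional simple group in their lists is $G_2$. In several variables there are two main theories: the $A$-hypergeometric functions of Gelfand--Kapranov--Zelevinsky \cite{GKZ}, and the functions attached to root systems by Heckman, Opdam and Dunkl (see \cite{Dunkl}, \cite{Opdam}, \cite{Opdam2}). As a step towards the monodromy representations of the former, Takeuchi \cite{Takeuchi} computed the eigenvalues of their monodromy at infinity. His formula was carried over to the confluent case in \cite{AET}, and Ito--Takeuchi \cite{IT} described the exponential behaviour at infinity of the Fourier transform of any regular holonomic $\mathcal D$-module. Such results give particular elements of the global group, and one would like to know the group itself.

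In this paper we pass from the structure at infinity to the global group for the confluent functions of the second theory. They include the Fourier--Laplace transforms of the isotropy orbits of all symmetric spaces, just as confluent $A$-hypergeometric functions are transforms of torus orbits. It is known that their monodromy factors through a Hecke algebra \cite{Opdam}, and Xu \cite{Xu} computed the monodromy of closely related equations of classical type in terms of Stokes matrices. Braverman--Etingof--Gaitsgory \cite{BEG} characterized the quantum integrable systems with commutative Galois group. To our knowledge the Galois groups of these functions have not been classified before.

We now fix the notation. Let $W$ be an irreducible finite reflection group of a Euclidean space $\fa_\RR$. Set $\fa=\fa_\RR\otimes\CC$ and extend the inner product bilinearly. Let $R\supset R^+$ be the roots and the positive roots, normalized by $(\alpha,\alpha)=2$. We also write $\alpha$ for the function $a\mapsto(\alpha,a)$. Fix a $W$-invariant function $k\colon R\to\CC$ and a vector $x\in\fa\setminus\{0\}$, and set
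\[
\Omega=Wx,\qquad N=|\Omega|,\qquad d=\#\{\alpha\in R^+\mid(\alpha,x)\neq0\}.
\]
The group $W$ acts on $\CC^\Omega$ by permutation matrices. Put $\Lambda(a)=\diag((\mu,a))_{\mu\in\Omega}$ and consider the integrable $W$-equivariant system
\begin{equation}\label{eq:sys}
d\Psi=\Big(d\Lambda+\sum_{\alpha\in R^+}k_\alpha(s_\alpha-1)\frac{d\alpha}{\alpha}\Big)\Psi .
\end{equation}
For ${\rm Re}\,k\ge0$ one solution is the vector $(E_k(a,\mu))_{\mu\in\Omega}$, where $E_k$ is the Dunkl kernel. The mean of its entries is the Bessel function $J_k(a,x)$ (see \cite{Dunkl}, \cite{Opdam}).

Let $H\subset GL_N$ be the differential Galois group of \eqref{eq:sys} over $\CC(\fa)$, and let $G$ be the derived group of its identity component $H^\circ$. We say that $x$ is \emph{minuscule of type $\fg$} if some linear isomorphism of $\fa$ with the dual of a Cartan subalgebra of the simple Lie algebra $\fg$ takes $W$ to the Weyl group and $\Omega$ to the set of weights of a minuscule representation. We then denote by $G_\fg\subset GL_N$ the connected group given by this representation. We need the following condition:
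\begin{equation}\label{eq:half}
2k_\alpha\in\ZZ\quad\text{for every root $\alpha$ with }(\alpha,x)=0 .
\end{equation}

\begin{theorem}\label{TH}
Assume that $k_\alpha\notin\ZZ$ for all $\alpha\in R$. Then $G$ is given, up to conjugacy, as follows.
\begin{enumerate}
\item[\rm(i)] If \eqref{eq:half} holds and $x$ is minuscule of type $\fg$, then $G=G_\fg$.
\item[\rm(ii)] If \eqref{eq:half} holds, $x$ is not minuscule and $-x\in Wx$, then $G=Sp_N$ for odd $d$ and $G=SO_N$ for even $d$.
\item[\rm(iii)] In all other cases $G=SL_N$.
\end{enumerate}
\end{theorem}

No genericity is assumed on $x$ or $k$. We do not treat multiplicities that are integral on a class of roots. A positive integral value can be lowered to zero by Opdam's shift operators, and if all values are of this kind then $J_k$ is elementary.

The theorem shows that \eqref{eq:sys} is irreducible. Hence for ${\rm Re}\,k\geq 0$ the group $H$ is also the Galois group of the system of all linear differential equations over $\CC(\fa)$ satisfied by $J_k(\cdot,x)$. If $\fa_\RR$ is a Cartan subspace of a connected split real simple group with maximal compact subgroup $K$, then
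\begin{equation}\label{eq:orb}
J_{1/2}(a,x)=\int_K e^{({\rm Ad}(\kappa)x,\,a)}\,d\kappa
\end{equation}
(see \cite[Section 6]{deJeu}). So we obtain the first corollary below. The second holds because $SL_N$ and $Sp_N$ are transitive on non-zero vectors.

\begin{corollary}\label{CO}
If $x$ is a minuscule coweight of a split real simple group, then the group $G$ of the integral \eqref{eq:orb} is the Langlands dual group, acting through the representation of highest weight $x$.
\end{corollary}

\begin{corollary}
Let ${\rm Re}\,k\geq0$. In case {\rm(iii)}, and in case {\rm(ii)} with $d$ odd, the $N$ functions $E_k(\cdot,\mu)$ are algebraically independent over $\CC(\fa)$.
\end{corollary}

Connections with exceptional Galois groups were constructed by Frenkel--Gross \cite{FG}. Corollary \ref{CO} should also be compared with the $\ell$-adic local systems that Yun \cite{Yun} attaches to stable gradings. In those works the dual group is built into the construction, whereas here it is not visible in the equation.

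The proof has two halves. In Section \ref{sec:3} we find subgroups of $H$ at infinity, in a general direction and along each reflecting hyperplane, and show that they leave few possibilities for $G$. The use of the torus at infinity follows Katz \cite{Katz}, and the appearance of minuscule representations is modelled on Kr\"amer \cite{Kramer}. In Section \ref{sec:4} we bound $G$ from above. There we compute the monodromy by reduction to rank one, as in \cite{Opdam2} and \cite{Xu}, using asymptotics of the kind studied in \cite{RJ}.

\section{Preliminary notions and results}\label{sec:2}

We use Picard--Vessiot theory as in \cite{PS}, including its version for integrable systems. Extending the differential field without changing the constants replaces the Galois group by a subgroup. We also use Ramis's density theorem \cite[Chapter 8]{PS}. For an equation on $\CC^*$ with a regular singularity at $0$, it says that the Galois group is generated, as an algebraic group, by the exponential torus, the formal monodromy and the Stokes matrices at $\infty$.

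The first lemma is the usual formal splitting lemma.

\begin{lemma}\label{lem:split}
Let $\sho$ be an integral $\CC$-algebra with commuting derivations $\partial_i$, and put $\theta=\tau\partial_\tau$. Consider an integrable system $\theta\Psi=A\Psi$, $\partial_i\Psi=A_i\Psi$ over ${\rm Frac}(\sho)((\tau^{-1}))$ with
\[
A\in\tau\,\diag(\lambda_1,\dots,\lambda_N)+M_N(\sho[[\tau^{-1}]]),\qquad\lambda_j\in\sho .
\]
Divide the indices into blocks so that $\lambda_j-\lambda_l$ is a unit whenever $j$ and $l$ lie in different blocks. Then a gauge transformation in $1+\tau^{-1}M_N(\sho[[\tau^{-1}]])$ makes the whole system block diagonal.
\end{lemma}

\begin{proof}
The commutator with $\diag(\lambda_j)$ is invertible on the off-diagonal blocks. So these blocks of $A$ can be removed order by order. By integrability, an off-diagonal block $B$ of the new $A_i$ satisfies $\theta B=A'B-BA''$, where $A'$ and $A''$ are different diagonal blocks of the new $A$. The leading term in $\tau$ gives $B=0$.
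\end{proof}

Put $h=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. In rank one, the substitution $\Psi=z^{-k}y$ turns \eqref{eq:sys} into
\begin{equation}\label{eq:one}
\frac{dy}{dz}=\Big(\frac c2\,h+\frac kz\,\sigma\Big)y,\qquad c\in\CC^* .
\end{equation}

\begin{lemma}\label{lem:one}
Let $k\notin\ZZ$. The Galois group over $\CC(z)$ of the direct sum of the equations \eqref{eq:one} for $c=c_1,\dots,c_m$ is a connected perfect subgroup of $SL_2^m$ that projects onto each factor.
\end{lemma}

\begin{proof}
The sum $f$ of the two entries of a solution satisfies $f''=(c^2/4+k(k-1)/z^2)f$. This is a form of Bessel's equation of order $k-\frac12$, whose group is $SL_2$ by \cite{Kolchin}. The formal monodromy at $\infty$ is trivial, so the group of the direct sum is connected by Ramis's theorem. Its radical projects trivially to each factor, hence is trivial.
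\end{proof}

An irreducible representation of a simple group is minuscule if the Weyl group is transitive on its weights. We call it \emph{standard} if its image is $SL_N$, $Sp_N$ or $SO_N$. By \cite[Chapter VIII, \S7.3]{Bourbaki} the non-trivial minuscule representations that are not standard are:
\begin{itemize}
\item $\bigwedge^j\CC^{n+1}$ for $A_n$, with $n\ge4$ and $2\le j\le n-1$;
\item the spin representation of $B_n$ ($n\ge3$) and the half-spin representations of $D_n$ ($n\ge5$);
\item the representations of dimension $27$ of $E_6$ and of dimension $56$ of $E_7$.
\end{itemize}

\begin{lemma}\label{lem:min}
Consider a representation in this list.
\begin{enumerate}
\item[\rm(a)] Let $\gamma\ne\pm\gamma'$ be roots such that every weight is orthogonal to at least one of them. Then the type is $B_n$ or $D_n$, and $\{\pm\gamma,\pm\gamma'\}=\{\pm\e_i\pm\e_j\}$ for some $i,j$.
\item[\rm(b)] If a root $\gamma$ is orthogonal to some weight, there are weights with $\chi_1+\chi_2=\chi_3+\chi_4$ such that $\chi_3,\chi_4$ are orthogonal to $\gamma$ and $\chi_1,\chi_2$ are not.
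\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two weights with difference $\gamma$ are not orthogonal to $\gamma$. So they are orthogonal to $\gamma'$, and $\gamma\perp\gamma'$. In the classical types, orthogonal roots other than the stated pairs involve disjoint sets of coordinates. One can then choose a $j$-element subset, or a vector of signs, whose weight is orthogonal to neither. In $E_6$ and $E_7$ all orthogonal pairs of roots are conjugate, and the restriction to a subsystem $A_4$ contains $\bigwedge^2\CC^5$ or its dual. So these cases follow from type $A_4$.

(b) The root $\gamma$ is long, and all long roots are conjugate. In type $B_n$ take $\gamma=\e_1-\e_2$ and four weights that differ only in the first two signs. In the other types the restriction to a subsystem $A_3$ through $\gamma=\e_1-\e_2$ contains $\bigwedge^2\CC^4$. There we use $(\e_1+\e_3)+(\e_2+\e_4)=(\e_1+\e_2)+(\e_3+\e_4)$.
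\end{proof}

\section{Structure at infinity}\label{sec:3}

In rank one Theorem \ref{TH} follows from Lemma \ref{lem:one}, so from now on $\dim\fa\ge2$. In this section $k_\alpha\notin\ZZ$ for all $\alpha$. The \emph{$\alpha$-blocks} are the orbits $\{\mu,s_\alpha\mu\}$ of $s_\alpha$ in $\Omega$, or the corresponding coordinate subspaces. Let $p_\alpha$ be the diagonal matrix with entry $1$ at $\mu$ if $(\mu,\alpha)\neq0$, and $0$ otherwise.

\begin{proposition}\label{prp:loc}
In a suitable basis of the solution space, indexed by $\Omega$, the group $H$ contains the following.
\begin{enumerate}
\item[\rm(a)] A diagonal torus $T$ such that a relation $\prod t_\mu^{n_\mu}=1$ on $T$ implies $\sum n_\mu\mu=0$.
\item[\rm(b)] For each $\alpha\in R^+$, a connected perfect group $\Gamma_\alpha$ that preserves the $\alpha$-blocks and induces $SL_2$ on each block of dimension two.
\item[\rm(c)] For each $\alpha\in R^+$, the element $g_\alpha=\exp(-2\pi ik_\alpha p_\alpha)$.
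\end{enumerate}
\end{proposition}

\begin{proof}
Let $F_\infty=\CC(\PP(\fa))((\tau^{-1}))$ be the completion of $\CC(\fa)$ along the hyperplane at infinity. Here $\tau$ is any non-zero linear form, and $\theta=\tau\partial_\tau$ is the Euler vector field. The $\theta$-component of \eqref{eq:sys} is $\Lambda$ plus a constant matrix. By Lemma \ref{lem:split} the system becomes diagonal over $F_\infty$, with solutions $\psi_\mu$ such that $\theta\psi_\mu/\psi_\mu=(\mu,a)+O(1)$. We use this basis, and let $T$ be the identity component of the Galois group over $F_\infty$. If $\prod t_\mu^{n_\mu}=1$ on $T$, then a power of $\prod\psi_\mu^{n_\mu}$ lies in $F_\infty$. Its logarithmic derivative is then $O(1)$, which gives (a).

Fix $\alpha$ and write $a=b+z\alpha/2$ with $b\in\alpha^\perp$, so that $z=(\alpha,a)$. Choose $\tau$ to be a linear form in $b$. Let $u=(u_i)$ be affine coordinates on $\PP(\alpha^\perp)$ and put $\eta=z/\tau$. The local ring of $\PP(\fa)$ along $\PP(\alpha^\perp)$ is $\sho=\CC(u)[\eta]_{(\eta)}$. Let $F_\alpha$ be the fraction field of $\sho[[\tau^{-1}]]$. Then $\CC(\fa)\subset F_\alpha\subset F_\infty$, so the Galois group $H_\alpha$ over $F_\alpha$ satisfies $T\subset H_\alpha\subset H$.

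Since $(\mu,\mu)$ is constant on $\Omega$, we have $\mu-\nu\in\CC\alpha$ only if $\nu\in\{\mu,s_\alpha\mu\}$. So Lemma \ref{lem:split} applies over $\sho$ to the $\alpha$-blocks, and gives a gauge transformation $Q$. Over $F_\infty$ each resulting summand is the sum of the lines with the same exponents. Hence $H_\alpha$ preserves the $\alpha$-blocks of our basis.

Expanding in $\eta$ and substituting $\eta=z/\tau$ embeds the differential field $F_\alpha$ in
\[
F=\CC(u,z)((\tau^{-1})).
\]
On $F$ we use the derivations $\partial_{u_i}$, $\partial_z$ and $\theta'=\tau\partial_\tau$, the last now taken with $z$ fixed. We still have $Q=1+O(\tau^{-1})$. The only term of order $\tau$ in \eqref{eq:sys} is $d\Lambda(b)$, which is scalar on each block. Therefore $Q$ changes the diagonal blocks of the connection form only by $O(\tau^{-1})$. For $\beta\ne\alpha$ the block diagonal part of $s_\beta-1$ is $-p_\beta$. So the transformed form is $\omega+O(\tau^{-1})$, where
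\[
\omega=\Big(d\Lambda(b)-\sum_{\beta\in R^+\setminus\{\alpha\}}k_\beta p_\beta\frac{d(\beta,b)}{(\beta,b)}\Big)+\Big(\frac{\Lambda(\alpha)}2+\frac{k_\alpha(s_\alpha-1)}z\Big)dz .
\]
The first bracket is closed and is scalar on each block, and $\omega$ is integrable. As $\omega(\theta')$ is scalar on each block, a block diagonal gauge transformation $1+O(\tau^{-1})$ removes the error term from the $\theta'$-component. By integrability the remaining error terms are killed by $\theta'$. They are $O(\tau^{-1})$, so they vanish.

Thus over $F$ the system is $d\Psi=\omega\Psi$. On a block $\{\mu\}$ its solution is a function $f_\mu$. On a block $\{\mu,s_\alpha\mu\}$ of size two a fundamental matrix is $f_\mu z^{-k_\alpha}y_\mu(z)$. Here $f_\mu$ solves a system of rank one with $\partial_zf_\mu=0$, and $y_\mu$ solves \eqref{eq:one} with $c=(\mu,\alpha)$.

The elements of $F$ killed by $\theta'$ and all $\partial_{u_i}$ form the field $\CC(z)$. So a differential module over $\CC(z)$ acquires no new submodules over $F$, and its Galois group does not change. By Lemma \ref{lem:one} the $y_\mu$ therefore generate an extension of $F$ with connected perfect group. It is linearly disjoint from the abelian extension generated by the $f_\mu$ and $z^{k_\alpha}$. This yields a subgroup $\Gamma_\alpha$ of $H_\alpha$ as in (b).

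Finally, suppose that $f=z^{jk_\alpha}\prod f_\mu^{n_\mu}$ lies in $F$. Then $z\partial_zf=jk_\alpha f$, and the leading coefficient of $f$ shows that $jk_\alpha\in\ZZ$. Hence some automorphism fixes all $f_\mu$ and $y_\mu$ and multiplies $z^{k_\alpha}$ by $e^{2\pi ik_\alpha}$. It acts as $g_\alpha$, a matrix which is unchanged by conjugation in $H_\alpha$. This proves (c).
\end{proof}

By (a) the characters of $T$ on the basis vectors are distinct. So an $H^\circ$-stable subspace is spanned by a subset of the basis, and by (b) this subset is $W$-stable. Hence $H^\circ$ is irreducible. It follows that $G$ is semisimple and irreducible and that $H^\circ\subset\CC^*G$. The centralizer of $T$ in $\CC^*G$ is diagonal. It therefore has the form $\CC^*S$ for a maximal torus $S$ of $G$, and the weights $\chi_\mu$ of $S$ are distinct. We have $\sum\chi_\mu=0$, $\sum\mu=0$ and $T\subset\CC^*S$. So (a) gives a surjective linear map
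\[
\pi\colon X^*(S)\otimes\CC\longrightarrow\fa,\qquad\pi(\chi_\mu)=\mu .
\]
We regard both $W$ and the Weyl group $W_G$ of $G$ as permutation groups of $\Omega$. Both actions are faithful.

\begin{proposition}\label{prp:min}
Each $s_\alpha$ is a product of reflections $s_{\gamma_1}\cdots s_{\gamma_m}$ of $W_G$, where every weight is orthogonal to all but at most one of the roots $\gamma_j$. In particular $W\subset W_G$. The group $G$ is simple and its representation $\CC^N$ is minuscule.
\end{proposition}

\begin{proof}
The elements of ${\rm Lie}(G)$ that preserve the $\alpha$-blocks form an $S$-stable subalgebra containing ${\rm Lie}(\Gamma_\alpha)$. So for each block of size two, $\gamma=\chi_\mu-\chi_{s_\alpha\mu}$ is a root of $G$, and the corresponding $\mathfrak{sl}_2$ preserves all $\alpha$-blocks. On each block it acts either trivially or by its standard representation. The second case occurs exactly when the block has two weights with difference $\pm\gamma$. Let $\gamma_1,\dots,\gamma_m$ be the roots that arise, taken up to sign. This proves the first assertion. It follows that $W_G$ is transitive on the weights.

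The space $\CC^N$ is a tensor product of non-trivial representations of the simple factors of $G$. Given roots of two different factors, some weight is orthogonal to neither. So each $s_\alpha$ lies in the Weyl group of a single factor. Reflections belonging to different factors commute. Since $W$ is irreducible, all $s_\alpha$ belong to the same factor. Since $W$ is transitive on $\Omega$, there is no other factor.
\end{proof}

\begin{proposition}\label{prp:low}
\begin{enumerate}
\item[\rm(a)] If the representation of $G$ is not standard, then $x$ is minuscule and \eqref{eq:half} holds.
\item[\rm(b)] If $G$ is $Sp_N$ or $SO_N$, then $-x\in\Omega$ and \eqref{eq:half} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
The element $g_\alpha$ normalizes $G$ and centralizes $S$. So it acts on $G$ as conjugation by an element of $S$, and $g_\alpha\in\CC^*S$ by Schur's lemma. This has the following consequence.
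\begin{itemize}
\item[$(*)$] If $\chi_{\mu_1}+\chi_{\mu_2}=\chi_{\mu_3}+\chi_{\mu_4}$, where $s_\alpha$ moves $\mu_1,\mu_2$ and fixes $\mu_3,\mu_4$, then $2k_\alpha\in\ZZ$.
\end{itemize}
In (b) the set of weights is symmetric. Applying $\pi$ gives $\Omega=-\Omega$ and $\chi_{-\mu}=-\chi_\mu$. If $(\alpha,x)=0$, choose $\mu$ moved by $s_\alpha$ and apply $(*)$ to $\chi_\mu+\chi_{-\mu}=\chi_x+\chi_{-x}$.

We turn to (a). By Lemma \ref{lem:min}(a), each $s_\alpha$ is either a reflection of $W_G$ or, in types $B$ and $D$, a change of the signs of two coordinates. A change of signs fixes no weight. So if $(\alpha,x)=0$, then $s_\alpha$ is a reflection of $W_G$ that fixes a weight. Lemma \ref{lem:min}(b) and $(*)$ now give \eqref{eq:half}. It remains to show that $x$ is minuscule.

Suppose first that every $s_\alpha$ is a reflection of $W_G$. The corresponding roots form an irreducible subsystem of the root system of $G$. As $W$ is transitive on the weights, this subsystem generates the root lattice. In the simply laced types it is therefore the whole root system. In type $B_n$ it has rank $n$ and contains a short root, so the same is true. Thus $W=W_G$. The map $\pi$ is equivariant, so it is an isomorphism by Schur's lemma, and $x$ is minuscule.

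Suppose next that some $s_\alpha$ is a change of two signs. Then all its conjugates commute with each other. So every edge of the Coxeter graph of $W$ at a simple reflection conjugate to $s_\alpha$ has label $4$. Hence $W$ has type $B_n$ with $n\ge2$, and we may take $\alpha$ proportional to a coordinate vector $e_1$. Since $s_\alpha$ has no fixed point in $\Omega$, all coordinates $x_i$ of $x$ are non-zero. The reflections in the roots $e_i\pm e_j$ must be reflections of $W_G$, for otherwise $W$ would be abelian. Applying $\pi$ to the corresponding root of $G$, we see that the non-zero numbers $(\mu,e_1-e_2)$, $\mu\in\Omega$, are all equal up to sign. But $x_i+x_j$ and $x_i-x_j$ are not equal up to sign, so one of them is zero. Thus $x$ is proportional to $(\pm1,\dots,\pm1)$, which is minuscule of type $B_n$.
\end{proof}

\section{The monodromy representation}\label{sec:4}

In this section $x\in\fa_\RR$. In Proposition \ref{prp:mon} the multiplicity $k$ is arbitrary. Let $C\subset\fa_\RR$ be the open positive chamber. On the tube $\fa_\RR+iC$ set
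\[
D(a)=\diag\Big(e^{(\mu,a)}\prod_{\beta\in R^+,\ (\beta,\mu)\ne0}\big(|(\beta,\mu)|\,(\beta,a)\big)^{-k_\beta}\Big)_{\mu\in\Omega},
\]
with $0<\arg(\beta,a)<\pi$. The sum of the exponents $k_\beta$ in the product does not depend on $\mu$. So the ratios of the entries of $D$ are bounded on every closed subcone of $iC\cup\{0\}$.

Let $X_\beta$ be the matrix with entry $-k_\beta/(\mu,\beta)$ at $(\mu,s_\beta\mu)$ whenever $(\mu,\beta)\ne0$, and with all other entries zero. Then
\begin{equation}\label{eq:X}
[d\Lambda,X_\beta]=-k_\beta(s_\beta-1+p_\beta)\,d\beta .
\end{equation}
If we substitute $\Psi=(1+\sum_{\beta\in R^+}X_\beta/\beta)DZ$ in \eqref{eq:sys}, we get $dZ=O(|a|^{-2})Z$ on these subcones. Thus $Z$ has a limit at infinity, independent of the direction, and the limit is invertible if $Z$ is. So there is a unique fundamental matrix $Y$ on the tube with $D^{-1}Y\to1$ at infinity in such subcones. The estimates are locally uniform in $k$, so $Y$ is entire in $k$.

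Let $\alpha$ be a simple root. Continue $Y$ from $a$ to $s_\alpha a$ along a path near the wall on which $\arg(\alpha,a)$ increases by $\pi$. By equivariance there is a constant matrix $M_\alpha$ with
\[
s_\alpha Y(s_\alpha a)=Y(a)M_\alpha .
\]
These paths generate the braid group of $W$ \cite{Brieskorn}. Hence the monodromy group of \eqref{eq:sys} lies in the group generated by the $M_\alpha$.

Let $y$ be the fundamental matrix of \eqref{eq:one} with $c=1$ such that $e^{-zh/2}y(z)\to1$ as $z\to+i\infty$. Then $\det y=1$. Set
\begin{equation}\label{eq:M}
M(k)=e^{-\pi ik}\,y(z)^{-1}\sigma\,y(e^{\pi i}z),\qquad\text{so that}\quad\det M(k)=-e^{-2\pi ik}.
\end{equation}

\begin{proposition}\label{prp:mon}
The matrix $M_\alpha$ preserves the $\alpha$-blocks. It equals $1$ on each block of size one, and $M(k_\alpha)$ on each ordered block $(\mu,s_\alpha\mu)$ with $(\mu,\alpha)>0$.
\end{proposition}

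\begin{proof}
Both sides are entire in $k$, so we may assume $|{\rm Re}\,k_\alpha|<1/2$. Fix $v$ in the relative interior of the wall $\overline C\cap\alpha^\perp$ and a small $\epsilon>0$. Consider the points $a=itv+z\alpha/2$, where $t$ is large, $1\le|z|\le\epsilon t$, $\pi/2\le\arg z\le3\pi/2$ and ${\rm Re}\,z$ is bounded. There all positive roots other than $\alpha$ have positive imaginary part and size comparable to $t$. The ratios of the entries of $D$ are $O((t/|z|)^{1/2})$. Write
\[
Y=QDZ,\qquad Q=1+\sum_{\beta\in R^+\setminus\{\alpha\}}X_\beta/\beta .
\]
By \eqref{eq:X} we have $\partial_tZ=O(t^{-3/2}|z|^{-1/2})Z$. So the limit $Z_\infty(z)$ of $Z$ as $t\to\infty$ exists, and
\begin{equation}\label{eq:lim}
Z_\infty(z)=\big(1+O((t|z|)^{-1/2})\big)Z(t,z).
\end{equation}
For bounded $z$, equation \eqref{eq:X} also gives
\[
\partial_zZ=\Big(\frac{k_\alpha}zD^{-1}(s_\alpha-1+p_\alpha)D+O(t^{-1/2})\Big)Z .
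\]
Since $s_\alpha$ permutes $R^+\setminus\{\alpha\}$, the ratio $D_{s_\alpha\mu}/D_\mu$ tends to $e^{-(\mu,\alpha)z}$ as $t\to\infty$. So $Z_\infty$ satisfies a block diagonal equation. It is trivial on the blocks of size one. On a block with $c=(\mu,\alpha)>0$ it is the equation of $e^{-czh/2}y(cz)$.

The points with $z=i\epsilon t$ lie on a ray in $iC$, along which $Z\to1$. By \eqref{eq:lim}, $Z_\infty(z)\to1$ as $z\to+i\infty$. Hence $Z_\infty$ is block diagonal, with blocks $1$ and $e^{-czh/2}y(cz)$.

Along our path we have $s_\alpha Q(s_\alpha a)s_\alpha=Q(a)$ and $s_\alpha D(s_\alpha a)s_\alpha=D(a)e^{-\pi ik_\alpha p_\alpha}$. Therefore
\[
M_\alpha=Z(t,z)^{-1}\,e^{-\pi ik_\alpha p_\alpha}s_\alpha\,Z(t,e^{\pi i}z).
\]
Letting $t\to\infty$ and using $\sigma h=-h\sigma$ gives the result.
\end{proof}

The system is irregular, so its monodromy group need not be dense in $H$. The next proposition takes the Stokes matrices into account.

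\begin{proposition}\label{prp:up}
Assume that $k_\alpha\notin\ZZ$ for all $\alpha$. Let $G'\subset GL_N$ be a reductive group that contains the scalars, all $e^{\Lambda(a)}$ for $a\in\fa$, and all $M_\alpha$. Then $G'$ contains a conjugate of $G$.
\end{proposition}

\begin{proof}
Choose $v\in C$ whose coordinates are algebraically independent over the field generated by the coefficients of \eqref{eq:sys}. On the line $a=\tau v$ the system is
\begin{equation}\label{eq:rad}
\frac{d\Psi}{d\tau}=\Big(\Lambda(v)+\frac1\tau\sum_{\alpha\in R^+}k_\alpha(s_\alpha-1)\Big)\Psi .
\end{equation}
Let $H_v$ be its Galois group. We show that $H_v\subset G'$, and then that $H_v$ contains a conjugate of $G$.

The entries of $\Lambda(v)$ are real and distinct. So \eqref{eq:rad} has a formal solution $(1+O(\tau^{-1}))D(\tau v)$, and its singular directions are the two real ones. The sum of this formal solution in the direction $i\RR_{>0}$ has the asymptotic behaviour that characterizes $Y(\tau v)$, so the two are equal. In this basis the formal monodromy is scalar, and the exponential torus is the Zariski closure of $\{e^{\Lambda(\tau v)}\}$. Both lie in $G'$. The monodromy around $0$ lies in $G'$ too. Up to a scalar it is the product $S_-S_+$ of the two Stokes matrices, which are unipotent and triangular of opposite types for the order given by the numbers $(\mu,v)$.

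The diagonal matrices in $(G')^\circ$ form a maximal torus. Let $U_\pm$ be the opposite maximal unipotent subgroups of $G'$ determined by $\Lambda(v)$, labelled so that $U_\pm$ is triangular of the same type as $S_\pm$. By the Bruhat decomposition of $G'$ we have $S_-S_+=u_-nu_+$, with $u_\pm\in U_\pm$ and $n$ a monomial matrix. The Bruhat decomposition of $GL_N$ then forces $n=1$ and $S_\pm=u_\pm$. By Ramis's theorem $H_v\subset G'$.

Now let $L$ be the Picard--Vessiot field of \eqref{eq:sys} over $\CC(\fa)$, and let $L_0$ be the kernel of the Euler derivation $\theta$ on $L$. Let $\tau$ be a non-zero linear form. The field $L_0(\tau)$ contains $\CC(\fa)$ and is stable under $H$. It is a differential subfield, because the linear vector fields commute with $\theta$. So it is the fixed field of a normal subgroup $H_1$ of $H$.

The extension $L/L_0(\tau)$ is also a Picard--Vessiot extension for the single derivation $\theta$, with constants $L_0$. The Zariski closure over $L_0(\tau)$ of a fundamental matrix is a torsor both under $H_1$ and under the Galois group for $\theta$. So the latter group is $H_1$ with scalars extended to $L_0$. The equation for $\theta$ is \eqref{eq:rad} with indeterminate $v$, and Galois groups are compatible with extension of constants. By the choice of $v$, the linear groups $H_1$ and $H_v$ therefore become isomorphic over a common algebraically closed field.

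The exponential torus of \eqref{eq:rad} is not scalar, so $H_1$ is not scalar. Since $G$ is simple and irreducible, a normal subgroup of $H$ either contains $G$ or consists of scalars. Hence $H_1\supset G$. The conjugacy class of $G$ is determined by its type and its highest weight, so $H_v$ contains a conjugate of $G$.
\end{proof}

\section{Proof of the main theorem}\label{sec:5}

We first record a consequence of \eqref{eq:half}. If a simple reflection $s_\alpha$ has a fixed point in $\Omega$, then $\alpha$ is conjugate to a root orthogonal to $x$. So $k_\alpha\in\frac12+\ZZ$, and \eqref{eq:M} gives $\det M(k_\alpha)=1$. Thus under \eqref{eq:half},
\begin{equation}\label{eq:alt}
\text{either }\det M(k_\alpha)=1,\text{ or all $\alpha$-blocks have size two.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{TH}]
(iii) By Proposition \ref{prp:low}(a) the representation of $G$ is standard. By Proposition \ref{prp:low}(b) the group is neither symplectic nor orthogonal.

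\smallskip
(i) The vector $x$ spans the fixed line of its stabilizer. After rescaling the variable $a$ we may therefore assume that $x$ is real. Choose the positive roots of $\fg$ to match $R^+$. The minuscule representation has a weight basis in which the Chevalley generators $e_j,f_j$ have entries $0$ and $1$ (see \cite{Green}). We use it to identify the representation with $\CC^\Omega$.

The subgroup $SL_2$ of a simple root then consists of the matrices that act by one and the same element of $SL_2$ on all ordered $\alpha$-blocks of size two, and trivially on the other blocks. By Proposition \ref{prp:mon} and \eqref{eq:alt}, $M_\alpha$ lies in $\CC^*G_\fg$. So does $e^{\Lambda(a)}$. By Proposition \ref{prp:up} we may assume that $G\subset G_\fg$.

Since $\pi$ is surjective, $G$ and $G_\fg$ have the same rank. So $W_G$ is a subgroup of the Weyl group of $\fg$, which has order $|W|$. By Proposition \ref{prp:min} the two Weyl groups are equal. They then have the same reflections, so $G$ and $G_\fg$ have the same roots, and $G=G_\fg$.

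\smallskip
(ii) By Proposition \ref{prp:low}(a) the representation is standard. It suffices to show that $G$ preserves a non-degenerate bilinear form of symmetry $(-1)^d$.

Assume first that $x$ is real. Put $\ell(\mu)=\#\{\beta\in R^+\mid(\beta,\mu)<0\}$, and define a form on the standard basis of $\CC^\Omega$ by
\[
B(e_\mu,e_\nu)=(-1)^{\ell(\mu)}\,\delta_{\nu,-\mu}.
\]
Since $\ell(\mu)+\ell(-\mu)=d$, it has symmetry $(-1)^d$. It is preserved by $e^{\Lambda(a)}$. Let $\alpha$ be simple and $(\mu,\alpha)>0$. Then $\ell(s_\alpha\mu)=\ell(\mu)+1$. So $B$ pairs the ordered blocks $(\mu,s_\alpha\mu)$ and $(-s_\alpha\mu,-\mu)$ by the matrix $\pm\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. By Proposition \ref{prp:mon}, $M_\alpha$ multiplies this pairing by $\det M(k_\alpha)$, and it preserves the pairing between blocks of size one. By \eqref{eq:alt}, $M_\alpha$ is a similitude of $B$. Proposition \ref{prp:up}, applied to the group of similitudes, gives the claim for real $x$.

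Now let $x$ be complex, and choose $w\in W$ with $wx=-x$. Let $X$ be the set of vectors $x'$ that have the same stabilizer $W_x$ and satisfy $wx'=-x'$. It is Zariski open in a linear subspace defined over $\RR$. The number $d$ and the condition \eqref{eq:half} are the same for all $x'\in X$. If we index the basis by $W/W_x$, the system \eqref{eq:sys} depends polynomially on $x'$. Let $\mathcal E(x')$ be its symmetric square if $d$ is even, and its exterior square if $d$ is odd.

For real $x'$ the invariant form of $G$ is unique up to a scalar, so $H$ preserves it up to scalars. Thus $\mathcal E(x')$ has a subconnection of rank one, whose $N$-th tensor power is the square of the determinant of \eqref{eq:sys}. This determinant has the solution $\prod\alpha^{k_\alpha{\rm tr}(s_\alpha-1)}$. On the complement of the reflecting hyperplanes, line bundles are trivial and units are constant multiples of monomials in the roots. So $\mathcal E(x')$ has a solution
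\[
f\prod_{\alpha\in R^+}\alpha^{r_\alpha},\qquad r_\alpha\in\QQ+\QQ k_\alpha,
\]
where $f\neq0$ is a vector of polynomials.

For fixed $(r_\alpha)$ and a fixed bound on $\deg f$, the existence of such a solution is a Zariski closed condition on $x'$. There are countably many such conditions, and together they cover the real points of $X$. So one of them holds on all of $X$, and in particular at $x$. Hence $H$ stabilizes a line in the symmetric or exterior square of $\CC^N$, according to the parity of $d$. The group $G$ is perfect and irreducible, so it fixes a non-degenerate tensor on this line. This completes the proof.
\end{proof}

\begin{example}\rm
Let $A$ and $X$ be diagonal matrices of size $n$. Suppose that $X$ has $r\ge2$ distinct eigenvalues, with multiplicities $n_1,\dots,n_r$. Up to an exponential factor, the orthogonal Itzykson--Zuber integral
\[
\int_{O(n)}\exp{\rm tr}(A\kappa X\kappa^{-1})\,d\kappa
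\]
is the function $J_{1/2}$ for $W=S_n$. Here $N=n!/(n_1!\cdots n_r!)$ and $d=\sum_{i<j}n_in_j$. For $r=2$ the group $G$ is $SL_n$ acting on $\bigwedge^{n_1}\CC^n$. For $r\ge3$ it is $SL_N$, unless the spectrum of $X$ is symmetric about its mean. In that case it is $Sp_N$ or $SO_N$ according as $d$ is odd or even.
\end{example}

\begin{example}\rm
Let $W=W(E_7)$ and let $x$ be the minuscule weight, so that $N=56$ and $d=27$. Then $G=E_7$ for $k\in\frac12+\ZZ$, and $G=SL_{56}$ for $2k\notin\ZZ$. For $k=\frac12$ the function \eqref{eq:orb} is an integral over a $27$-dimensional orbit of $SU(8)$ in $\RR^{70}$. In the same way $W(E_6)$ gives $E_6$ or $SL_{27}$, and for $k=\frac12$ the function is an integral over a $16$-dimensional orbit of the compact group $Sp(4)$ in $\RR^{42}$.
\end{example}

\end{document}
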